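\documentclass[12pt]{amsart}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Horizontally conformal mappings of round spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
By deforming families of complex null lines, we construct non-constant
real-analytic horizontally conformal mappings from the round spheres $S^5$,
$S^6$, $S^8$, and $S^{15}$ to~$S^2$. We also give an explicit one on $\CP_2$
with its Fubini--Study metric.
\end{abstract}
\maketitle

\section{Introduction}
A complex-valued function $h$ on a Riemannian manifold is horizontally
conformal when it solves the equation $(\nabla h)^2=0$. Away from critical
points, its fibres then form a conformal foliation. The equation makes sense
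for mappings into $\CP_1=S^2$, and on a surface its real-analytic solutions
are locally the meromorphic functions and their conjugates. In~$\R^3$,
Nurowski~\cite{n} and Baird and Eastwood~\cite{be} showed how to obtain local
solutions from holomorphic data. In~\cite{be} all local real-analytic conformal
foliations are described by twistor methods and the Hopf fibration appears as a
global example. It is natural to ask which round spheres carry a non-constant
global solution.

The Hopf mappings supply solutions on $S^3$, $S^4$, and $S^7$, as recalled
in~\S\ref{prelim}. As far as we know, these and $S^2$ have been the only round
spheres known to carry one. Holomorphic functions do not help. A quotient of
homogeneous polynomials of the same degree is horizontally conformal on~$S^5$
but, unless it is constant, it has points of indeterminacy. The other
constructions known to us reduce the problem to ordinary differential equations.
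This is the method of Baird and Ratto~\cite{br}, Baird and Ou~\cite{bo}, and
Montaldo and Ratto~\cite{mr}, who seek solutions that are also harmonic and
allow the metric to change. Axially symmetric solutions in $\R^3$ are
studied in~\cite{conjugate,bg}. Horizontal conformality on round spheres has
also arisen recently in connection with harmonic mappings of least Morse
index~\cite{ggz}.

In this article we construct non-constant real-analytic horizontally conformal
mappings
$$S^5\to S^2\qquad S^6\to S^2\qquad S^8\to S^2\qquad S^{15}\to S^2\qquad
\CP_2\to S^2$$
for the standard metrics (Theorem~\ref{plane} and Corollary~\ref{main}). In
particular, such mappings exist on every round sphere of dimension between two
and eight. On $\CP_2$, which has no non-constant holomorphic mapping to a curve,
there is a closed formula in terms of the root of a cubic. The six-sphere takes
more work. We describe the solution on $S^4$ by its complex null lines and
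spin it about several hyperspheres, giving the lines a small imaginary angular
momentum. This removes the singularities that spinning would otherwise create
along the axes. The use of null lines follows LeBrun~\cite{l} and the Lagrangian
description in~\cite[Theorem~7]{be}. Spinning, as a topological operation, is
due to Artin~\cite{a}. We do not settle the question for spheres of the
remaining dimensions.

\section{Horizontally conformal mappings}\label{prelim}
We refer to~\cite{thebook} for background. A smooth mapping between Riemannian
manifolds is {\em horizontally conformal\/} if at each point its derivative
either vanishes or maps the orthogonal complement of its kernel conformally onto
the tangent space of the target. (The terms `horizontally weakly conformal' and
`semiconformal' are also used.) This property depends only on the conformal
structures and is preserved under composition. A real-analytic mapping between
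connected real-analytic Riemannian manifolds has it everywhere if it has it on a
non-empty open set.

Let ${\mathbb{K}}$ denote the complex numbers, quaternions, or octonions, of
real dimension~$q$. The Hopf polynomial
$${\mathbb{K}}^2\ni(a,b)\stackrel{\phi}{\longmapsto}
(|a|^2-|b|^2,2a\bar b)\in\R\oplus{\mathbb{K}}$$
is horizontally conformal and satisfies $|\phi(x)|=|x|^2$. Hence it commutes
with inversion in the unit spheres and extends over infinity. It also restricts
to the Hopf fibration between the unit spheres. We obtain real-analytic
horizontally conformal surjections $S^{2q}\to S^{q+1}$ and $S^{2q-1}\to S^q$,
among them
\begin{equation}\label{hopf}
S^7\to S^4\to S^3\to S^2\qquad\mbox{and}\qquad S^{15}\to S^8\to S^5.
\end{equation}

We shall regard $S^n$ as the slice $\{x_0=1\}$ of the null cone in Minkowski
space $\R^{n+1,1}$, where $x_0$ is the time coordinate. All inner products are
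extended complex-bilinearly.

\begin{lemma}\label{cone}
Let $h$ be a smooth complex-valued function on an open cone in $\R^{n+1,1}$,
homogeneous of degree zero and with null gradient. Then the restriction of $h$
to $S^n$ is horizontally conformal.
\end{lemma}
\begin{proof}
If $R$ denotes the spatial radius, then on $S^n$ we have
$(\nabla h)^2=-h_{x_0}^2+h_R^2+(\nabla^{S^n}h)^2$. Homogeneity gives
$h_{x_0}+h_R=0$.
\end{proof}

\section{An example---the complex projective plane}\label{egplane}
Consider the cubic equation
\begin{equation}\label{cubic}
t^3-(1+\alpha+i\beta)\,t+(\beta+i\alpha)=0,\qquad
\alpha=\rho_1+\rho_2,\quad\beta=\rho_1-\rho_2,
\end{equation}
for $(\rho_1,\rho_2)$ in the triangle
$\Delta=\{\rho_1\geq0,\ \rho_2\geq0,\ \rho_1+\rho_2\leq1\}$.

\begin{lemma}\label{root}
The equation\/ {\rm(\ref{cubic})} has a real-analytic root\/
$t=t(\rho_1,\rho_2)$, defined near $\Delta$, that vanishes at the origin and
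omits the values\/~$\pm1$.
\end{lemma}
\begin{proof}
The discriminant is $4(1+\alpha+i\beta)^3-27(\beta+i\alpha)^2$ and on $\Delta$
we have $|\beta|\leq\alpha\leq1$. If $\beta=0$, the discriminant is positive. If
$\beta>0$, then
$$0<3\arg(1+\alpha+i\beta)\leq3\arctan\tfrac12<\tfrac\pi2
\leq2\arg(\beta+i\alpha)<\pi$$
and it is non-zero. Changing the sign of $\beta$ conjugates it. As $\Delta$ is
convex, the three roots are therefore distinct real-analytic functions
near~$\Delta$. At the origin they are $0$ and~$\pm1$. At $t=-1$ the left hand
side of (\ref{cubic}) equals $2(1+i)\rho_1$, so $-1$ is a root precisely along
the edge $\rho_1=0$. This edge contains the origin, so our root differs from
$-1$ all along it. The same argument applies to $t=1$ and the edge $\rho_2=0$.
\end{proof}

Use coordinates $(x_0,\zeta_0,\zeta_1,\zeta_2)$ on $\R^{6,1}=\R\oplus\C^3$. Near
$S^5$, put $\rho_j=|\zeta_j|^2/x_0^2$ and
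$$u_1=\frac{1+t}2\,x_0\qquad u_2=\frac{1-t}2\,x_0\qquad
b_1=\frac{1+i}2\qquad b_2=\frac{1-i}2.$$
Neither $u_1$ nor $u_2$ vanishes and (\ref{cubic}) says exactly that we may
define
\begin{equation}\label{defoff}
f\equiv u_1-\frac{b_1|\zeta_1|^2}{u_1}=u_2-\frac{b_2|\zeta_2|^2}{u_2}.
\end{equation}

\begin{thm}\label{plane}
The formula
$$h=\frac{\bar\zeta_0^{\,2}\,\zeta_1\,\zeta_2}{f^2\,u_1\,u_2}$$
defines a non-constant real-analytic horizontally conformal mapping from the
round $S^5$ to~$\CP_1$. It descends to such a mapping on $\CP_2$ with its
Fubini--Study metric.
\end{thm}
\begin{proof}
Suppose $f=0$ at a point of~$S^5$. Then $u_j^2=b_j\rho_j$. Choosing $c$ with
$c^2=b_1$, we have $u_1=\pm\sqrt{\rho_1}\,c$ and $u_2=\pm\sqrt{\rho_2}\,\bar c$.
Since $u_1+u_2=1$, it follows that
$$\rho_1=\rho_2=(c+\bar c)^{-2}=\sqrt2-1.$$
This is an interior point of~$\Delta$, so $\zeta_0\zeta_1\zeta_2\not=0$. Thus
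the numerator and denominator of $h$ have no common zero and $h:S^5\to\CP_1$ is
real-analytic. It vanishes precisely where $\zeta_0\zeta_1\zeta_2=0$ and so is
not constant.

Differentiating $u_j^2-fu_j=b_j|\zeta_j|^2$ and dividing by $u_j$ gives
$$2\,du_j-f\,d\log u_j-df=\frac{b_j}{u_j}\,d|\zeta_j|^2.$$
Adding these two equations, we find that
$$f\,d\log(f^2u_1u_2)=2\,dx_0-\sum_{j=1}^2\frac{b_j}{u_j}\,d|\zeta_j|^2.$$
Using (\ref{defoff}) once more, wherever $h\not=0,\infty$ we obtain
$$f\,d\log h=\frac{2f}{\bar\zeta_0}\,d\bar\zeta_0-2\,dx_0
+\sum_{j=1}^2\Big(\frac{u_j}{\zeta_j}\,d\zeta_j
+\frac{b_j\zeta_j}{u_j}\,d\bar\zeta_j\Big).$$
The square of this covector is $-4+4b_1+4b_2=0$ and Lemma~\ref{cone} applies.
Finally, $h$ is constant on the fibres of the Riemannian submersion
$S^5\to\CP_2$, so the induced mapping also has null gradient.
\end{proof}

\section{The four-sphere and its null lines}\label{four}
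Let $V=\R^{3,1}$ with coordinates $(x_0,x_1,x_2,x_3)$. On its
complexification $V_\C$ we shall write vectors as $(z,w,\tilde z,\tilde w)$,
where
$$z=x_1+ix_2\qquad w=x_0+ix_3\qquad\tilde z=x_1-ix_2\qquad\tilde w=x_0-ix_3.$$
Then $\ip XX=z\tilde z-\frac12(w^2+\tilde w^2)$. Let
$$C=\{X\in V\mbox{ s.t.\ }\ip XX\leq0\mbox{ and }x_0>0\}$$
and let $\Sigma$ be the closed ball $C\cap\{x_0=1\}$. Near $C$ in $V_\C$ define
\begin{equation}\label{sigmatau}
\sigma=\frac{w^2-2z\tilde z}{w\tilde w}\qquad\tau=\frac zw\qquad
g=\frac{w^2-2z\tilde z}z=\frac{\tilde w\sigma}\tau.
\end{equation}
If $\zeta_0$ is the coordinate on the first summand of $\R^{5,1}=\C\oplus V$,
then $2\zeta_0/g$ is the mapping $S^4\to S^2$ from~(\ref{hopf}) in suitable
coordinates.

On $C$ we have $\sigma+2|\tau|^2=w/\bar w$ and $|\tau|^2\leq\re(w/\bar w)$.
Therefore $(\sigma,\tau)$ lies in the compact set
$$K=\big\{(\sigma,\tau)\in\C^2\mbox{ s.t.\ }|\sigma|\leq1,\ |\tau|\leq1,\
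\big|\sigma+2|\tau|^2\big|=1\big\}.$$
In $\Sigma$, the zero set of $\tau$ is the diameter $\{z=0\}$ and that of
$\sigma$ is the circle $\{x_3=0,\ |z|^2=\frac12\}$. This circle meets neither
the diameter nor the boundary of~$\Sigma$.

Now regard $\sigma$ and $\tau$ as independent variables and set
$$Z=(4\tau^2,4\tau,2,0)\qquad\mbox{and}\qquad B=(\sigma\tau,\sigma,0,1).$$
By direct computation,
\begin{equation}\label{contact}
\ip ZZ=0\qquad\ip ZB=-\sigma\tau\qquad\ip Z{dB}=\sigma\,d\tau-\tau\,d\sigma.
\end{equation}
Moreover, when $\sigma$ and $\tau$ are given by (\ref{sigmatau}), we have
\begin{equation}\label{recover}
X=\tilde wB+\tfrac12\tilde zZ.
\end{equation}
Thus $X$ lies on the null line through $\tilde wB$ in the direction~$Z$, along
which $g$ is constant. These are the lines we shall deform.

\section{Base points and mirrors}\label{mirrors}
We shall spin about hyperplanes in~$V$, which we call mirrors. To do so we need
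a holomorphic choice of base point on each line, avoiding the complexified
mirrors. For a real constant $k>2$, define $m\in V_\C$ by $\ip mX=k\tilde z-w$.
Then $\ip mZ=2k-4\tau$ does not vanish on~$K$. Near $K$ put
$$A=B+\frac\sigma{2k-4\tau}\,Z.$$
Since $\ip mB=-\sigma$, it follows from (\ref{contact}) that
\begin{equation}\label{contactA}
\ip mA=0\qquad\ip ZA=-\sigma\tau\qquad\ip Z{dA}=\sigma\,d\tau-\tau\,d\sigma.
\end{equation}
Let $p\in\Sigma$ be the null vector with $x_0=x_1=1$ and $x_2=x_3=0$.

\begin{lemma}\label{basepoint}
If $k>2$ is sufficiently close to\/~$2$, then $\ip pA\not=0$ on~$K$.
\end{lemma}
\begin{proof}
We have $\ip pZ=2\tau^2-2\tau+1$ and $2\ip pB=\sigma\tau-\sigma-1$, whence
$$-(2k-4\tau)\ip pA=(k-2\tau)+\sigma(k-1-k\tau).$$
As $K$ is compact, it suffices to show that the right hand side has no zero on
$K$ when $k=2$. Suppose it has one and put $v=2\tau-1$. Then $1-v-\sigma v=0$,
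so $v\not=0$ and $\sigma=1/v-1$. From $|\sigma|\leq1$ we obtain
$\re v\geq\frac12$, and then from $|\tau|\leq1$ that $|v|^2\leq3-2\re v\leq2$.
Also
$$c\equiv2|\tau|^2-1=\tfrac12(|v|^2+2\re v-1)\geq\tfrac12|v|^2>0.$$
Therefore
$$\big|\sigma+2|\tau|^2\big|^2=\Big|c+\frac1v\Big|^2
=c^2+\frac{2c\re v}{|v|^2}+\frac1{|v|^2}>\frac12+\frac12,$$
contrary to the definition of~$K$.
\end{proof}

Fix such a $k$ and also an integer $r\in\{1,2,3\}$. Henceforth, sums and
products run over $j=1,\dots,r$.

\begin{lemma}\label{mirror}
There are orthonormal spacelike vectors $\ell_1,\dots,\ell_r\in V$ such that
\begin{itemize}
\item $a_j\equiv\ip{\ell_j}A$ does not vanish on~$K$;
\item wherever $\ip{\ell_j}X\leq0$ on~$C$, we have $\sigma\tau\not=0$ and\/
$\re(\partial_{\ell_j}g/g)<0$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose a real null vector $p'$ with $\ip p{p'}=-1$ and orthonormal spacelike
vectors $\ell_j^0$ with $\gamma_j\equiv\ip{\ell_j^0}{p'}>0$. Let $\ell_j$ be the
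image of $\ell_j^0$ under the Lorentz transformation that multiplies $p$ by~$T$,
multiplies $p'$ by~$1/T$, and fixes their orthogonal complement. Then
$$\ell_j/(\gamma_jT)\to-p\quad\mbox{as }T\to\infty.$$
For large $T$, the first condition follows from Lemma~\ref{basepoint}. Since
$\ip{-p}X>0$ on $\Sigma\setminus\{p\}$, the set
$\{X\in\Sigma\mbox{ s.t.\ }\ip{\ell_j}X\leq0\}$ is eventually contained in any
given neighbourhood of~$p$. At $p$ we have $(\sigma,\tau)=(-1,1)$ and, since $g$
is homogeneous of degree one, $\partial_{-p}g/g=-1$. The second condition
follows.
\end{proof}

\section{Spinning}\label{spinning}
Let $W=V\oplus\R^r$ and let $e_1,\dots,e_r$ be an orthonormal basis of the
second summand. On $W_\C$ introduce
$$\zeta_j=\ip{\ell_j+ie_j}X\qquad\mbox{and}\qquad
\tilde\zeta_j=\ip{\ell_j-ie_j}X,$$
and let $\pi$ denote projection onto the orthogonal complement of all the
$\ell_j$ and~$e_j$. For $\theta\in\C^r$, let $R_\theta$ be the complex rotation
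that fixes the range of $\pi$ and multiplies $\zeta_j$ by $e^{i\theta_j}$ and
$\tilde\zeta_j$ by~$e^{-i\theta_j}$. Its $j$th generator $J_j$ takes
$\ell_j$ to $e_j$ and $e_j$ to~$-\ell_j$.

For small $\epsilon$, consider
$$\hat Z=Z+\kappa m+i\epsilon\sigma\tau\sum\frac{e_j}{a_j}.$$
This vector is null if and only if
$$2\kappa\ip mZ+\kappa^2\ip mm=\epsilon^2\sigma^2\tau^2\sum a_j^{-2}.$$
Since $\ip mZ$ and the $a_j$ do not vanish on~$K$, there is a holomorphic
solution $\kappa(\sigma,\tau,\epsilon)$ near $K\times\{0\}$ that vanishes when
$\epsilon=0$. With this choice of~$\kappa$, and further complex variables
$\lambda$ and~$s$, set
\begin{equation}\label{PhiG}
\Phi=\lambda R_\theta(A+s\hat Z)\qquad\mbox{and}\qquad
G=e^{-i\epsilon\sum\theta_j}\,\frac{\lambda\sigma}\tau.
\end{equation}

\begin{lemma}\label{legendrian}
For fixed $\epsilon$ and wherever $\tau\not=0$,
$$\ip{R_\theta\hat Z}{d\Phi}=-\tau^2e^{i\epsilon\sum\theta_j}\,dG.$$
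\end{lemma}
\begin{proof}
The terms involving $s$ or $ds$ drop out because $\hat Z$ is null and each $J_j$
is skew. Using (\ref{contactA}) and $J_jA=a_je_j$, the left hand side is
$$\begin{array}{l}
\ip{\hat Z}A\,d\lambda+\lambda\ip{\hat Z}{dA}
+\lambda\sum\ip{\hat Z}{J_jA}\,d\theta_j\\[4pt]
\qquad=-\sigma\tau\,d\lambda+\lambda(\sigma\,d\tau-\tau\,d\sigma)
+i\epsilon\lambda\sigma\tau\sum d\theta_j.\end{array}$$
Differentiating $G$ gives the same expression for the right hand side.
\end{proof}

Consequently, wherever we can solve $\Phi=X$ for the parameters, $G$ becomes a
function of $X$ with null gradient. To prepare for this, put
\begin{equation}\label{defofY}
Y=\lambda\big(A+s(Z+\kappa m)\big)\in V_\C\qquad Y_j=\ip{\ell_j}Y\qquad
D_j=\frac{\lambda s\sigma\tau}{a_j},
\end{equation}
so that
\begin{equation}\label{components}
\pi\Phi=\pi Y\qquad\zeta_j(\Phi)=e^{i\theta_j}(Y_j-\epsilon D_j)\qquad
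\tilde\zeta_j(\Phi)=e^{-i\theta_j}(Y_j+\epsilon D_j).
\end{equation}

We may use $Y$ in place of $(\sigma,\tau,\lambda,s)$. Indeed, for $X$ near $C$
in~$V_\C$, take $\sigma$ and $\tau$ as in (\ref{sigmatau}) and take
$$\lambda=\tilde w\qquad s=\frac{\tilde z}{2\tilde w}-\frac\sigma{2k-4\tau}.$$
The resulting mapping $X\mapsto Y$ is holomorphic in $(X,\epsilon)$ and
homogeneous of degree one in~$X$. By (\ref{recover}) it is the identity when
$\epsilon=0$. As $\Sigma$ is compact, for all small $\epsilon$ it has an inverse
on a fixed conic neighbourhood of $C$ in~$V_\C$. Thus $\sigma$, $\tau$,
$\lambda$, $s$, and $D_j$ become holomorphic functions of $(Y,\epsilon)$, with
$\lambda\not=0$. Under positive scaling of~$Y$, the functions $\lambda$ and
$D_j$ have degree one and the others have degree zero.

\begin{lemma}\label{sign}
If $\epsilon=0$, $Y\in C$, and $Y_j=0$, then\/ $\re D_j<0$.
\end{lemma}
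\begin{proof}
Put $P=\ip{\ell_j}Z$. The equation $Y_j=0$ reads $a_j+sP=0$, so $P\not=0$ and
$D_j=-\lambda\sigma\tau/P$. With $\epsilon=0$ and $\theta=0$ we have $\Phi=Y$
and $G=g(Y)$, so Lemma~\ref{legendrian} gives $P=-\tau^2\partial_{\ell_j}g$.
Hence $D_j=g/\partial_{\ell_j}g$ and Lemma~\ref{mirror} applies.
\end{proof}

\section{The real points}\label{real}
Let $\hat C=\{X\in W\mbox{ s.t.\ }\ip XX\leq0\mbox{ and }x_0>0\}$. Each
$X\in\hat C$ is carried by a real rotation $R_\theta$ to the point
$$X^\flat=\pi X+\sum|\zeta_j|\,\ell_j\in C.$$
In view of (\ref{components}), we wish to solve
\begin{equation}\label{tosolve}
\pi Y=\pi X\qquad\mbox{and}\qquad Y_j^2-\epsilon^2D_j^2=|\zeta_j|^2
\end{equation}
on the whole of~$\hat C$, including the axes $\{\zeta_j=0\}$.

\begin{lemma}\label{solve}
For all sufficiently small $\epsilon>0$, the equations\/ {\rm(\ref{tosolve})}
have a solution $Y=Y(X)$ that is real-analytic on~$\hat C$, up to the boundary,
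and homogeneous of degree one. None of the functions $Y_j-\epsilon D_j$
vanishes, and $Y-X^\flat=O(\epsilon)$ uniformly for $X^\flat\in\Sigma$.
\end{lemma}
\begin{proof}
Normalise $X$ so that $X^\flat\in\Sigma$ and write $y_j=|\zeta_j|$. We seek a
fixed point of
\begin{equation}\label{contraction}
Y\longmapsto\pi X+\sum E_j\ell_j,\qquad\mbox{where }
E_j=\sqrt{y_j^2+\epsilon^2D_j(Y,\epsilon)^2}
\end{equation}
is the square root with positive real part.

By Lemma~\ref{sign} and compactness, there is $\delta>0$ with the following
property. For $|Y-X^\flat|\leq\delta$ and $0<\epsilon\leq\delta$, the functions
$D_j$ and their derivatives are uniformly bounded, and $\re D_j\leq-\delta$
whenever $y_j\leq\delta$. If $y_j\leq\delta$, then both factors in
$$y_j^2+\epsilon^2D_j^2=(-\epsilon D_j+iy_j)(-\epsilon D_j-iy_j)$$
have real part at least~$\delta\epsilon$. Their product therefore avoids
$(-\infty,0]$, so $E_j$ is well defined and $|E_j|\geq\delta\epsilon$. If
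$y_j\geq\delta$, the same conclusions are clear for small~$\epsilon$. Since
$|E_j+y_j|\geq|E_j|$, we obtain the uniform estimates
$$E_j-y_j=\frac{\epsilon^2D_j^2}{E_j+y_j}=O(\epsilon)\qquad\mbox{and}\qquad
\frac{\partial E_j}{\partial Y}
=\frac{\epsilon^2D_j}{E_j}\frac{\partial D_j}{\partial Y}=O(\epsilon).$$
For small $\epsilon$, therefore, (\ref{contraction}) is a contraction of the
ball $|Y-X^\flat|\leq\delta$ and its unique fixed point lies within
$O(\epsilon)$ of~$X^\flat$. Extend it to $\hat C$ by homogeneity.

The formula (\ref{contraction}) involves $X$ only through the polynomials
$\pi X$ and $|\zeta_j|^2$. The implicit function theorem thus provides a
real-analytic fixed point in a neighbourhood in $W$ of each point of~$\hat C$.
By uniqueness it agrees with $Y$ on~$\hat C$.

Finally, if $y_j\not=0$, then $Y_j-\epsilon D_j\not=0$ by~(\ref{tosolve}). If
$y_j=0$, then our choice of square root gives $Y_j=-\epsilon D_j$, whence
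$Y_j-\epsilon D_j=-2\epsilon D_j\not=0$.
\end{proof}

By means of Lemma~\ref{solve} we regard $\sigma$, $\tau$, $\lambda$, $s$, $Y_j$,
and $D_j$ as real-analytic functions on~$\hat C$. Let $n=4+r$ and write points
of $\R^{n+1,1}=\C\oplus W$ as $(\zeta_0,X)$. On $S^n$ we have
$|\zeta_0|^2+\ip XX=0$ and hence $X\in\hat C$.

\begin{thm}\label{spin}
Let $n=4+r$ be\/ $5$, $6$, or\/~$7$. For every sufficiently large integer~$N$,
taking $\epsilon=1/N$, the formula
\begin{equation}\label{defofh}
h=\Big(\frac{\zeta_0\,\tau}{\lambda\,\sigma}\Big)^{\!N}\,
\prod\frac{\zeta_j}{Y_j-\epsilon D_j}
\end{equation}
defines a non-constant real-analytic horizontally conformal mapping from the
round $S^n$ to~$\CP_1$.
\end{thm}
\begin{proof}
The only factor in the denominator that can vanish is~$\sigma$. As
$\epsilon\to0$, the functions $\sigma$ and $\tau$ converge uniformly to the
values of (\ref{sigmatau}) at~$X^\flat$. For small~$\epsilon$, therefore,
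$\sigma=0$ implies that $X^\flat$, scaled to lie in~$\Sigma$, is close to the
circle $\{x_3=0,\ |z|^2=\frac12\}$. This circle avoids the boundary of~$\Sigma$,
the zeroes of~$\tau$, and, by Lemma~\ref{mirror}, the mirrors. Hence none of
$\zeta_0$, $\tau$, and $\zeta_j$ vanishes where $\sigma$ does, and
$h:S^n\to\CP_1$ is real-analytic.

The open subset of $S^n$ on which $\zeta_0\sigma\tau\prod\zeta_j\not=0$ is
non-empty for small~$\epsilon$, by the same convergence. There $h\not=0$,
whereas $h=0$ on $\{\zeta_0=0\}$. Thus $h$ is not constant.

Near a point of this open set, $X$ ranges over an open subset of $W$ and we may
choose complex-valued real-analytic functions $\theta_j(X)$ with
$$e^{i\theta_j}=\frac{\zeta_j}{Y_j-\epsilon D_j}.$$
By (\ref{tosolve}) we also have $e^{-i\theta_j}(Y_j+\epsilon D_j)=\bar\zeta_j$,
so (\ref{components}) shows that $\Phi=X$. By Lemma~\ref{legendrian}, the
gradient of $G$ as a function of $X$ is a multiple of the null
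vector~$R_\theta\hat Z$. The gradient of $\zeta_0$ is also null and is
orthogonal to~$W$. Since $N\epsilon=1$, comparing (\ref{PhiG}) and
(\ref{defofh}) gives
$$h=(\zeta_0/G)^N.$$
Hence $h$ has null gradient. It is homogeneous of degree zero, so by
Lemma~\ref{cone} it is horizontally conformal on an open subset of~$S^n$, and
therefore everywhere.
\end{proof}

\begin{cor}\label{main}
For $2\leq n\leq8$ and for $n=15$ there is a non-constant real-analytic
horizontally conformal mapping from the round $S^n$ to~$S^2$.
\end{cor}
\begin{proof}
For $n\leq4$ use the identity or~(\ref{hopf}), and for $n=5,6,7$ use
Theorem~\ref{spin}. For $n=8$ and $n=15$, compose a solution on $S^5$ with the
surjections in~(\ref{hopf}).
\end{proof}

\section{The foliations}
Neither $S^5$ nor $S^6$ admits a field of tangent $2$-planes, so the foliations
defined by our mappings must have singularities. These are of a simple kind.

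\begin{thm}
For sufficiently large $N$, the mapping\/ {\rm(\ref{defofh})} has no critical
values other than\/ $0$ and~$\infty$, and its other fibres are tori of dimension
$n-2$. Its fibres define a real-analytic conformal foliation on the complement
of finitely many compact submanifolds of codimension four in~$S^n$.
\end{thm}
\begin{proof}
Multiplying $\zeta_0$ by $e^{i\psi}$ multiplies $h$ by~$e^{iN\psi}$. Hence
$dh\not=0$ wherever $h\not=0,\infty$ and, being horizontally conformal, $h$ is a
submersion there.

The zeroes of $\sigma$ and $\tau$ stay away from the axes $\{\zeta_j=0\}$,
$1\leq j\leq r$. Away from these axes (\ref{contraction}) is analytic also at
$\epsilon=0$, so $\sigma$ and $\tau$ converge with their derivatives. The
limits~(\ref{sigmatau}) vanish transversally in~$\Sigma$, and $\tau$ does so also
on its boundary. For large~$N$, therefore, the equations
$$\zeta_0=0\qquad\zeta_1=0\qquad\cdots\qquad\zeta_r=0\qquad\tau=0$$
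cut out smooth submanifolds of codimension two in $S^n$, meeting transversally,
and $\sigma=0$ cuts out one more, disjoint from these. Near a point lying on
exactly one of them, $h$ or $1/h$ is a power of a submersion to~$\C$. This
submersion again has null gradient, so the conformal foliation extends
everywhere except over the pairwise intersections.

The regular fibres are all diffeomorphic. The function $|h|$ depends only on the
point of $\Sigma$ determined by~$X^\flat$ and, for large~$|c|$, the level set
$\{|h|=|c|\}$ in $\Sigma$ is a $2$-torus around the circle $\{\sigma=0\}$. Above
it, the arguments of $\zeta_0,\dots,\zeta_r$ vary freely and the equation $h=c$
determines that of $\zeta_1$ in terms of the others. The fibre is therefore a
torus of dimension $2+r=n-2$.
\end{proof}

The restriction $r\leq3$ arises because $\R^{3,1}$ has room for only three
orthogonal mirrors. To repeat the construction starting from one of the new
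mappings, one would need a counterpart to Lemma~\ref{basepoint}, which we do not
have. We do not know whether a non-constant horizontally conformal mapping from
the round $S^n$ to $S^2$ exists when $9\leq n\leq14$ or $n\geq16$.

\end{document}
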